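\documentclass[technote,9pt]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\eps}{\epsilon}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}

\title{State Amplification Without Binning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the state amplification
theorem of Kim, Sutivong, and Cover, which determines the tradeoff
between the message rate $R$ and the rate $\Delta$ at which a sender
who knows the channel state can reduce the receiver's uncertainty
about it. The auxiliary random variable is weakened until it carries
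only the message, and the channel input is drawn independently for
every state sequence. Markov's inequality then gives the sum rate
$I(X,S;Y)$ directly. The proof uses no hashing or Wyner--Ziv coding
of the state, no second description of the region, and no typical
sets. When the inputs are drawn on a tree, the same code proves the
causal theorem in a single block.
\end{abstract}

\section{Introduction}
\label{sec:intro}
By the theorem of Gelfand and Pinsker~\cite{GP}, a sender who knows
the state of a channel $p(y|x,s)$ in advance can communicate at any
rate below
\begin{equation}
\label{eq:gp}
G(U) := I(U;Y) - I(U;S),
\end{equation}
for any choice of $p(u,x|s)$. Kim, Sutivong, and Cover~\cite{KSC}
asked how much the receiver can learn about the state at the same
time, and found the exact answer. Their bound on the sum of the two
rates, $I(X,S;Y)$, is the rate of an ordinary random code for a
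channel with input $(X,S)$. Can it be proved as one proves the
ordinary coding theorem?

We first recall the problem. Alphabets are finite and logarithms are
to base~2. The states $S^n$ are i.i.d.\ $\sim p(s)$, the channel is
memoryless, and the message $W$ is independent of $S^n$ and uniform on
$[M] = \{1,\ldots,M\}$. A $(2^{nR},2^{n\Delta},n)$ code has parameters
\[
M = \lceil 2^{nR} \rceil, \qquad
K = \lfloor 2^{n(H(S)-\Delta)} \rfloor \ge 1.
\]
It consists of a deterministic encoder $X^n(W,S^n)$, a message
estimate $\hat W(Y^n)$, and a list $L_n(Y^n) \subseteq \mathcal{S}^n$
with at most $K$ members. Its error probability is
\[
P_e^{(n)} = \Pr\bigl(\hat W \ne W \text{ or } S^n \notin L_n(Y^n)\bigr).
\]
We call $(R,\Delta)$, $R \ge 0$, achievable if $P_e^{(n)} \to 0$ along
some sequence of such codes. The tradeoff region $\mathcal{R}^*$
consists of the nonnegative limits of achievable pairs.%
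\footnote{A code may have $\Delta<0$, so that $\Delta = 0$ can be
approached from below. This convention matters only when $Y$ is
independent of $(X,S)$ for every input distribution. In that case
$2^{nH(S)}$ sequences need not cover $S^n$ with high probability.}

The achievability proof in \cite{KSC} has three parts. A functional
representation argument \cite[Lemma~2]{KSC} rewrites the region with
$I(U,S;Y)$ in place of $I(X,S;Y)$. A Gelfand--Pinsker code delivers a
codeword $U^n$. A second code, either a hash or a Wyner--Ziv code,
spends the unused rate $G(U)-R$ on describing $S^n$. Our proof drops
the first and third parts by means of two observations.
\begin{enumerate}
\item[1)] There need not be any unused rate. Erasing $U$ at random
lowers $G(U)$ to $R$ and has no effect on $I(X,S;Y)$.
\item[2)] The randomness in $p(x|u,s)$ is itself a code for the state.
If the input is drawn once for each pair $(u^n,s^n)$, independently,
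then the state sequences index a random codebook, which the receiver
can list decode.
\end{enumerate}

The state amplification problem has been extended in several
directions. Koyluoglu, Soundararajan, and Vishwanath~\cite{KSV}
combine it with the masking problem of Merhav and Shamai~\cite{MS}.
They work out the Wyner--Ziv scheme, which is only sketched in
\cite{KSC}, using seven error events and the covering, packing,
conditional typicality, and Markov lemmas. For causal state
information, Choudhuri, Kim, and Mitra~\cite{CKM} describe the state
by block Markov coding, as do Lapidoth and Ni~\cite{LN} on the
multiple access channel. All of these schemes send an explicit
description of the state.

The tools we use are known. The message is conveyed by the code of Li
and Anantharam~\cite[Sec.~IV]{LA}, which builds on Li and El
Gamal~\cite{LE}; see also Liu and Li~\cite{LL}. Substituting that code
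into \cite{KSC} would shorten the second part of the proof there, but
would leave the other two. Our state layer is superposition
coding~\cite{Cover} with list decoding~\cite{Elias}, and its causal
version is analyzed like any random tree
code~\cite[Sec.~6.9]{Gallager}. The converse is that of \cite{KSC},
shortened by a telescoping identity \cite[Lemma~17.12]{CK},
\cite{Kramer}. Our contribution is the use of observations 1) and 2)
to prove the theorem, which we have not seen elsewhere. No coding
theorem is assumed below.

Section~\ref{sec:noncausal} proves the noncausal theorem, including
its cardinality bound. Section~\ref{sec:causal} proves the causal
theorem, and Section~\ref{sec:conc} concludes.

\section{Optimal $(R,\Delta)$ Tradeoff: Noncausal Case}
\label{sec:noncausal}

Call a distribution \emph{admissible} if it factors as
$p(s)p(u,x|s)p(y|x,s)$ with $\mathcal{U}$ finite.

\medskip
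\begin{theorem}[{\cite[Theorem~1]{KSC}}]
\label{thm:noncausal}
With noncausal state information at the sender, a nonnegative pair
$(R,\Delta)$ belongs to $\mathcal{R}^*$ if and only if
\begin{align}
R &\le I(U;Y) - I(U;S) \label{eq:r1}\\
\Delta &\le H(S) \label{eq:r2}\\
R + \Delta &\le I(X,S;Y) \label{eq:r3}
\end{align}
for some admissible distribution. One may take
$|\mathcal{U}| \le |\mathcal{X}|\cdot|\mathcal{S}|$.
\end{theorem}
\medskip

The proof uses two short lemmas. The first is a weak, finite form of
the Poisson matching lemma \cite[Lemma~1]{LA}.

\medskip
\begin{lemma}
\label{lemma:match}
Let $Z_a$, for $a$ in a finite set, be independent exponential random
variables with mean one. For a probability mass function $P$ on this
set, let $A_P$ be the maximizer of $P(a)/Z_a$. Then $A_P \sim P$, and
for any other probability mass function $Q$,
\[
\Pr(A_Q \ne a \mid A_P = a) \le P(a)/Q(a)
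\]
whenever $P(a), Q(a) > 0$.
\end{lemma}
\begin{IEEEproof}
Ties have probability zero. Let $P(a)>0$. Given $Z_a = z$, we have
$A_P = a$ exactly when $Z_b > zP(b)/P(a)$ for all $b \ne a$. Hence
\[
\Pr(A_P = a,\, Z_a \in dz)
= e^{-z} \prod_{b \ne a} e^{-zP(b)/P(a)}\,dz
= e^{-z/P(a)}\,dz.
\]
So $\Pr(A_P = a) = P(a)$ and $E[Z_a \mid A_P = a] = P(a)$. Given
$A_P = a$ and $Z_a = z$, every other $Z_b$ is an exponential
conditioned to exceed a threshold, so its density is at most one. For
$A_Q \ne a$ we need $Z_b \le zQ(b)/Q(a)$ for some $b \ne a$. By the
union bound this has probability at most $z/Q(a)$. Now average
over~$z$.
\end{IEEEproof}

\medskip
The second lemma adjusts the auxiliary random variable. Part (a)
serves the achievability proof. Part (b), the standard cardinality
argument, serves the converse.

\medskip
\begin{lemma}
\label{lemma:aux}
In an admissible distribution, $U$ can be replaced by a variable $U'$
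of either of the following kinds without changing the law of $(X,S,Y)$
or losing admissibility:
\begin{enumerate}
\item[(a)] $G(U') = r$, for any given $r$ with $0 \le r \le G(U)$,
where $U'$ is constant if $r = 0$;
\item[(b)] $G(U') \ge G(U)$ and
$|\mathcal{U}'| \le |\mathcal{X}|\cdot|\mathcal{S}|$.
\end{enumerate}
In both cases, if $U$ is independent of $S$, then so is $U'$.
\end{lemma}
\begin{IEEEproof}
(a) For $r>0$, toss an independent coin and let $U' = U$ with
probability $t = r/G(U)$; otherwise let $U'$ be a new erasure symbol.
Both terms of \eqref{eq:gp} are multiplied by $t$. For $r=0$ take $U'$
constant.

(b) Keep $p(x,s|u)$ fixed, and replace $p(u)$ by weights $q(u) \ge 0$
satisfying the $|\mathcal{X}|\cdot|\mathcal{S}|$ equations
$\sum_u q(u)p(x,s|u) = p(x,s)$. These weights sum to one and form a
polytope containing $p(u)$, on which
\[
G = H(Y) - H(S) + \sum_u q(u)\bigl(H(S|U=u) - H(Y|U=u)\bigr)
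\]
is affine. So $G$ is maximized at a vertex, and a vertex has no more
nonzero coordinates than there are equations. Independence is
preserved because $p(s|u)$ is unchanged.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:noncausal}]
\emph{Achievability.} Let $R_0, \Delta_0 \ge 0$ satisfy
\eqref{eq:r1}--\eqref{eq:r3}. By Lemma~\ref{lemma:aux}(a) we may
assume that $G(U) = R_0$, with $U$ constant if $R_0 = 0$. Since
$I(X,S;Y) = I(U;Y) + I(X,S;Y|U)$, inequality \eqref{eq:r3} gives
\begin{align}
\mu &:= H(S|U) - I(X,S;Y|U) \nonumber\\
&\phantom{:}= H(S) + R_0 - I(X,S;Y) \;\le\; H(S) - \Delta_0.
\label{eq:mu}
\end{align}
It suffices to achieve $R = (1-\eps)R_0$ and $\Delta = \Delta_0-\eps$
for each $\eps \in (0,1)$. By \eqref{eq:r2}, $K \ge 1$ and
\begin{equation}
\label{eq:K}
\tfrac1n \log K \to H(S) - \Delta_0 + \eps.
\end{equation}
Boldface letters denote $n$-sequences, and $p$ also denotes the i.i.d.\
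extension of the given distribution. Distributions conditioned on null
events are fixed arbitrarily.

\emph{The code.} Draw the following, all independently: an exponential
variable $Z_{w,\bu}$ of mean one for each
$(w,\bu) \in [M]\times\mathcal{U}^n$, and an input sequence
$\bx(\bu,\bs) \sim p(\bx|\bu,\bs)$ for each $(\bu,\bs)$.

The sender finds the $\bU$ that maximizes $p(\bu|\bS)/Z_{W,\bu}$ and
transmits $\bX = \bx(\bU,\bS)$. The receiver finds the pair
$(\hat W,\hat\bU)$ that maximizes $p(\bu|\bY)/Z_{w,\bu}$. With
$\bu = \hat\bU$ and $\by = \bY$, it then lists the $K$ sequences
$\bs'$ (or all, if there are fewer) with the highest score
\[
\sigma(\bs') = p(\bs'|\bu)\, p\bigl(\by \,|\, \bx(\bu,\bs'),\bs'\bigr).
\]

For a given code, the probability that
$(W,\bS,\bU,\bX,\bY) = (w,\bs,\bu,\bx,\by)$ is
\begin{equation}
\label{eq:law}
\tfrac1M\, p(\bs)\, 1_{E}\, 1_{F}\, p(\by|\bx,\bs),
\end{equation}
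where $E$ is the event that $\bu$ maximizes
$p(\cdot|\bs)/Z_{w,\cdot}$ and $F$ is the event
$\bx(\bu,\bs) = \bx$. These events are independent, with probabilities
$p(\bu|\bs)$ (by Lemma~\ref{lemma:match}) and $p(\bx|\bu,\bs)$. So,
averaged over the code, $(\bS,\bU,\bX,\bY)$ is exactly i.i.d.\
$\sim p$. Moreover, by \eqref{eq:law} and Bayes' rule, conditioning on
$(w,\bs,\bu,\bx,\by)$ amounts to conditioning the $Z$'s on $E$ and the
input sequences on $F$. We bound two error events under this
conditioning.

\emph{Message error.} Apply Lemma~\ref{lemma:match} with
$P(w',\bu') = 1_{\{w'=w\}}\,p(\bu'|\bs)$ and
$Q(w',\bu') = p(\bu'|\by)/M$. The probability that
$(\hat W,\hat\bU) \ne (w,\bu)$ is at most
\[
\alpha = M\, p(\bu|\bs)/p(\bu|\by).
\]
By the law of large numbers,
$\frac1n\log\alpha \to R - G(U) = -\eps R_0$ in probability. If
$R_0 > 0$, the unconditional probability of this error is therefore at
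most $E\min\{1,\alpha\} \to 0$. If $R_0 = 0$, the set
$[M]\times\mathcal{U}^n$ has one element and the error cannot occur.

\emph{List error.} It remains to consider the list formed with the
true $\bu$. For $\bs' \ne \bs$, the sequence $\bx(\bu,\bs')$ is
independent of $F$, so
\[
E\,\sigma(\bs')
= p(\bs'|\bu) \sum_{\bx'} p(\bx'|\bu,\bs')\,p(\by|\bx',\bs')
= p(\bs',\by|\bu).
\]
The total score of all $\bs' \ne \bs$ thus has mean at most
$p(\by|\bu)$. If $\bs$ is not listed, this total is at least
$K\sigma(\bs)$. By Markov's inequality, that has probability at most
\begin{equation}
\label{eq:beta}
\beta = \frac{p(\by|\bu)}{K\,p(\bs|\bu)\,p(\by|\bx,\bs)}
= \frac{2^{\xi_1+\cdots+\xi_n}}{K},
\end{equation}
where
\[
\xi_i = \log\frac{p(y_i|u_i)}{p(s_i|u_i)\,p(y_i|x_i,s_i)}.
\]
Unconditionally the $\xi_i$ are i.i.d.\ with mean $\mu$. By
\eqref{eq:mu} and \eqref{eq:K}, $\frac1n\log\beta$ converges in
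probability to a limit at most $-\eps$, so $E\min\{1,\beta\} \to 0$.

Hence the average of $P_e^{(n)}$ over the code tends to zero. For each
$n$ some realization, which is a deterministic code, is at least as
good as the average.

\smallskip
\emph{Converse.} Let $(R,\Delta)$ be achievable. Then \eqref{eq:r2}
holds because $K \ge 1$. Conditioning on whether an error occurs, as
in Fano's inequality, gives
\begin{align*}
H(W|Y^n) &\le 1 + P_e^{(n)}\log M,\\
H(W,S^n|Y^n) &\le 1 + \log K + P_e^{(n)}\log(M|\mathcal{S}|^n).
\end{align*}
Put $U_i = (W,Y^{i-1},S_{i+1}^n)$, let $T$ be uniform on $[n]$ and
independent of all else, and set $U = (T,U_T)$ and
$(S,X,Y) = (S_T,X_T,Y_T)$. This distribution is admissible because the
channel is memoryless. Also $H(Y^n) \le nH(Y)$. Therefore
\begin{align*}
n(R+\Delta) - o(n) &\le I(W,S^n;Y^n)\\
&= H(Y^n) - nH(Y|X,S) \;\le\; nI(X,S;Y).
\end{align*}
Next, the chain rule gives
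\[
H(Y^{i-1},S_i^n|W) - H(Y^i,S_{i+1}^n|W) = H(S_i|U_i) - H(Y_i|U_i).
\]
Summed over $i$, the left side telescopes to $nH(S) - H(Y^n|W)$. Thus
\begin{align*}
nR - o(n) &\le H(Y^n) - H(Y^n|W)\\
&\le n\bigl(H(Y) - H(S) + H(S|U) - H(Y|U)\bigr)\\
&= nG(U).
\end{align*}
It follows that every point of $\mathcal{R}^*$ satisfies
\eqref{eq:r1}--\eqref{eq:r3} to within any $\delta>0$ for some
admissible distribution. By Lemma~\ref{lemma:aux}(b) we may use one
fixed alphabet $\mathcal{U}$ of size $|\mathcal{X}|\cdot|\mathcal{S}|$.
The admissible distributions on it form a compact set, on which mutual
information is continuous. So some distribution satisfies the
inequalities with $\delta = 0$.
\end{IEEEproof}

\medskip
The sum rate can be read off the two error bounds. In their product
the auxiliary sequence cancels:
\[
\alpha\beta = \frac{M\,p(\by)}{K\,p(\bs)\,p(\by|\bx,\bs)}
\approx 2^{n(R + \Delta - I(X,S;Y))}.
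\]
The choice of $U$ only decides how this exponent is shared between the
message and the list. Erasing $U$ leaves the message just the share it
needs.

\medskip
\begin{example}
For pure state amplification, $R_0 = 0$, the variable $U$ is constant
and the exponential variables play no role. The code is then a table
of independent sequences $\bx(\bs) \sim p(\bx|\bs)$, and
\eqref{eq:beta} alone shows that
$\min\{H(S), \max_{p(x|s)} I(X,S;Y)\}$ can be approached. On the
noiseless channel $Y = X$ with uniform input, the table is a random
hash of the state. On the binary channel $Y = X\cdot S$ with
$X \equiv 1$, it is uncoded transmission.
\end{example}

\section{Optimal $(R,\Delta)$ Tradeoff: Causal Case}
\label{sec:causal}
Now suppose that $X_i$ may depend only on $(W,S^i)$. A hash of the
whole block $S^n$ is unavailable to such a sender. Our code, however,
needs only one change.

\medskip
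\begin{theorem}[{\cite[Theorem~2]{KSC}}]
\label{thm:causal}
With causal state information at the sender, a nonnegative pair
$(R,\Delta)$ belongs to $\mathcal{R}^*$ if and only if
\[
R \le I(U;Y), \qquad \Delta \le H(S), \qquad R+\Delta \le I(X,S;Y)
\]
for some admissible distribution with $U$ independent of $S$. One may
take $|\mathcal{U}| \le |\mathcal{X}|\cdot|\mathcal{S}|$.
\end{theorem}
\begin{IEEEproof}
When $U$ is independent of $S$, these inequalities are
\eqref{eq:r1}--\eqref{eq:r3}.

For achievability, Lemma~\ref{lemma:aux}(a) preserves independence, so
$p(\bu|\bs) = p(\bu)$ and the sender's choice of $\bU$ depends on $W$
alone. Draw the inputs on a tree: for each $\bu$ and each prefix $s^i$,
independently draw a letter $x_i(\bu,s^i) \sim p(x|u_i,s_i)$, and put
\[
\bx(\bu,\bs) = \bigl(x_1(\bu,s^1),\ldots,x_n(\bu,s^n)\bigr).
\]
The encoder is now causal. Each $\bx(\bu,\bs)$ has the same law as
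before, so \eqref{eq:law}, its consequences, and the bound on the
message error are unchanged.

For the list error, group the sequences $\bs' \ne \bs$ by the first
position $k$ at which they differ from $\bs$. Such a sequence shares
the inputs $x_1,\ldots,x_{k-1}$ with $\bs$, and its remaining inputs
are independent of $F$. The mean total score of the $k$th group is
therefore at most
\[
\prod_{i<k} p(s_i|u_i)\,p(y_i|x_i,s_i) \prod_{i\ge k} p(y_i|u_i)
= \sigma(\bs)\, 2^{\xi_k+\cdots+\xi_n},
\]
and Markov's inequality replaces \eqref{eq:beta} by
\[
\beta' = \frac1K \sum_{k=1}^n 2^{\xi_k+\cdots+\xi_n}.
\]
By the strong law of large numbers,
$\frac1n\max_{k\le n}|\xi_1+\cdots+\xi_k - k\mu| \to 0$ in
probability. Hence, with probability tending to one, every exponent in
$\beta'$ is at most $n(\max\{\mu,0\} + \eps/2)$. By \eqref{eq:r2} and
\eqref{eq:mu}, $\max\{\mu,0\} \le H(S) - \Delta_0$. Then \eqref{eq:K}
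gives $E\min\{1,\beta'\} \to 0$.

For the converse, causality makes $S_i$ independent of
$U_i = (W,Y^{i-1},S_{i+1}^n)$, so $S$ is independent of $U = (T,U_T)$.
Independence survives Lemma~\ref{lemma:aux}(b) and passage to the
limit. The converse of Theorem~\ref{thm:noncausal} therefore applies
as it stands.
\end{IEEEproof}

\section{Concluding Remarks}
\label{sec:conc}
The sender does not have to describe the state in order to amplify
it. It is enough that different state sequences lead to independently
chosen inputs, because the channel then carries the state as it would
carry a message, at rate $I(X,S;Y|U)$ beyond the $I(U;S)$ that $U$
already reveals.

The proof also shows why causality costs nothing in the sum rate. A
tree enlarges the list bound from one term to $n$ terms, which does
not affect the rate, and the only remaining restriction is that $U$ be
independent of $S$. We have treated the finite alphabets of
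Theorems~1 and~2 of \cite{KSC}; the separate extension there to
continuous states is not addressed here.

\end{document}
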